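\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\hH}{\hat H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Group actions on $3$-manifolds and number fields]
{One exact sequence for cyclic group actions on $3$-manifolds and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group of prime order acting on a $3$-manifold or on a number field,
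Sikora found matching upper and lower bounds on the number of branching
circles and on the number of ramified primes. His proofs use equivariant
cohomology and class field theory, and the uniform proof of Morin uses
equivariant \'etale cohomology. We deduce all of these bounds from one
elementary lemma on modules over a cyclic group. The lemma is applied to the
ideals of the field, and to the simplicial chains of the manifold punctured
at a fixed point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Arithmetic topology, which goes back to Mazur, Kapranov, Reznikov and
Morishita, compares a number field $\LL$ with a closed $3$-manifold $M$, and
the primes of $\LL$ with knots in $M$; see \cite{Morishita}. In the
dictionary used by Sikora \cite{Sikora}, the torsion subgroup $H_{tor}(M)$ of
$H_1(M)=H_1(M,\Z)$ and the quotient $H_{free}(M)=H_1(M)/H_{tor}(M)$ are
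matched with
$$H_{tor}(\LL)=Cl(\LL)\quad\text{and}\quad H_{free}(\LL)=\OO_\LL^*/\mu,$$
where $\mu$ is the group of roots of unity in $\LL$. He tested this
dictionary on two problems. In both of them, $G$ is a group of prime order
$p$ acting non-trivially.

\medskip
{\bf Problem T:} {\em Suppose that $G$ acts smoothly on a closed, connected,
oriented $3$-manifold $M$ and preserves its orientation. Use the $G$-modules
$H_{tor}(M)$ and $H_{free}(M)$ to bound the number $s$ of circles over which
$M\to M/G$ is branched.}

\medskip
{\bf Problem N:} {\em Suppose that $G$ acts on a number field $\LL$, with
fixed field $\K$, and that $s_0$ finite and $s_\infty$ infinite primes ramify
in $\LL/\K$. Use the $G$-modules $H_{tor}(\LL)$ and $H_{free}(\LL)$ to bound
$s_0$ and $s=s_0+s_\infty$.}

\medskip
For a $G$-module $V$ and $i\geq 1$ we write $h^i(V)=\dim_{\F_p}H^i(G,V)$. The
purpose of this paper is to give a short proof of Sikora's answers,
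\cite[Theorems 1.1--1.3]{Sikora}.

\begin{theorem}\label{upper}
(1) In Problem T, if $H_{free}(M/G)=0$ then
$$s\leq 1+h^2(H_{tor}(M))+h^1(H_{free}(M)).$$
(2) In Problem N,
$$s_0\leq 1+h^2(H_{tor}(\LL))+h^1(H_{free}(\LL)).$$
\end{theorem}

\begin{theorem}\label{upperT}
In Problem T, with no condition on $M/G$,
$$s\leq 1+h^2(H_1(M))+h^1(H_{free}(M)).$$
\end{theorem}

\begin{theorem}\label{lower}
(1) In Problem T, if $s>0$ and the $G$-modules $H_1(M)$ and
$H_{free}(M)\oplus H_{tor}(M)$ are isomorphic then
$$s\geq 1+h^2(H_{tor}(M)).$$
(2) In Problem N, if $p$ does not divide the order of $Cl(\K)$ then
$$s\geq 1+h^2(H_{tor}(\LL)).$$
\end{theorem}

In \cite{Sikora} the last statement also assumes $s>0$. We will not need
this.

Sikora's topological proof uses Tate equivariant cohomology, the localization
theorem, a spectral sequence together with two lemmas on its differentials,
and the Diederichsen--Reiner classification of $\Z[G]$-lattices. His
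arithmetic proof uses the cohomology of local units and of the id\`ele class
group, and the Artin map. Morin \cite{Morin} made the two proofs parallel by
constructing an equivariant \'etale cohomology with its own localization
theorem and spectral sequence.

None of these tools is needed here. All five inequalities come from counting
dimensions in the exact sequence of Lemma \ref{main}. Besides the basic
properties of the cohomology of a cyclic group, we use an invariant
triangulation, Poincar\'e duality and the transfer for manifolds. For number
fields we use the factorization of ideals, Hilbert's Theorem 90 and
Dirichlet's unit theorem.

Lemma \ref{main} is an abstract form of the classical argument behind
Chevalley's ambiguous class number formula \cite{Chevalley}; see Lemmermeyer's
account \cite{Lemmermeyer}, and compare \cite{Iwasawa} and the exact hexagon
of Conner and Hurrelbrink \cite{CH}. Accordingly, the computations of Section
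\ref{s_fields} are classical. (The possibility of another approach to the
arithmetic bounds is noted in the acknowledgments of \cite{Sikora}.)

The closest topological work is that of Ueki \cite{Ueki1,Ueki2}. He treats
$2$-chains, $1$-cycles and $2$-cycles as the analogs of field elements,
ideals and units, computes their Tate cohomology \cite[\S 2]{Ueki2}, and
develops genus theory for rational homology spheres in this way. We follow
his use of chains, but we puncture $M$ at a fixed point and take $2$-chains
modulo boundaries. The puncture does two things. It removes the fundamental
class, so that $H_2(M)$ itself plays the role of the units. It also opens one
fixed circle into an arc, which produces the number $s-1$ in the upper and
lower bounds at once. The removal of an invariant ball also occurs in
Skjelbred's proof of \cite[Lemma 3.4]{Sikora}, where it shows that certain
differentials vanish.

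\section{Algebraic preliminaries}\label{s_algebra}

Let $\tau$ generate $G$ and let $N=1+\tau+\dots+\tau^{p-1}$. The Tate
cohomology of a $G$-module $V$ consists of the two $\F_p$-spaces
$$\hH^0(V)=V^G/NV=H^2(G,V),\qquad \hH^1(V)=\Ker N/(\tau-1)V=H^1(G,V).$$
Degrees are read modulo $2$, and from now on we write $h^0$ for $h^2$. A
short exact sequence of $G$-modules induces a long exact sequence of these
spaces, of period six. The difference $h^0-h^1$ is additive in short exact
sequences of finitely generated modules, and it vanishes on finite modules
\cite[Ch.~VIII, \S4]{Serre}.

A {\em permutation module} is a free abelian group with a basis permuted by
$G$. It is a sum of copies of $\Z$ and $\Z[G]$. Hence its $\hH^1$ is zero,
and the fixed basis elements form an $\F_p$-basis of its $\hH^0$.

\subsection{The exact sequence}

\begin{lemma}\label{main}
Let $0\to E\to A\stackrel{\partial}{\to} I\to D\to 0$ be an exact sequence of
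$G$-modules with $\hH^1(A)=0$, and let $J=NI+\partial(A^G)$. Then there is an
exact sequence of $\F_p$-spaces
$$0\to \frac{J\cap\partial A}{\partial(A^G)}\to \hH^1(E)\to I^G/J\to
\hH^0(D)\to \hH^0(E).$$
\end{lemma}

\begin{proof}
Put $P=\partial A$. Since $\hH^1(A)=0$, the long exact sequence of
$0\to E\to A\to P\to 0$ gives
\begin{equation}\label{shift}
P^G/\partial(A^G)\simeq \hH^1(E),\qquad \hH^1(P)\hookrightarrow \hH^0(E).
\end{equation}
The long exact sequence of $0\to P\to I\to D\to 0$ contains
$$P^G/NP\to I^G/NI\to \hH^0(D)\to \hH^1(P).$$
This stays exact when its first two terms are divided by the images of $A^G$.
The first map then becomes $P^G/\partial(A^G)\to I^G/J$, whose kernel is
$(J\cap P)/\partial(A^G)$. Now substitute (\ref{shift}).
\end{proof}

\subsection{Lattices}
The following standard facts will be used to evaluate the terms $\hH^i(E)$.
We let $\tau$ act on $\Q(\zeta)$ as multiplication by a primitive $p$-th root
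of unity $\zeta$. Since $\Q[G]=\Q\times\Q(\zeta)$, every $\Q[G]$-module is a
sum of copies of $\Q$ and $\Q(\zeta)$.

\begin{lemma}\label{lattice}
Let $V$ be a finitely generated $G$-module.

(1) If $V$ is torsion-free then $h^i(\Hom(V,\Z))=h^i(V)$ for $i=0,1$.

(2) If $V\otimes\Q\simeq\Q^a\oplus\Q(\zeta)^b$ then $h^0(V)-h^1(V)=a-b$.
\end{lemma}

\begin{proof}
(1) The groups $V/V^G$ and $V/\Ker N$ are torsion-free. So $\hH^0(V)$ and
$\hH^1(V)$ are the torsion subgroups of $\Coker N$ and $\Coker(\tau-1)$. On
the dual module, with $\tau^{-1}$ as the generator of $G$, the two matrices
are replaced by their transposes. This does not change their Smith normal
forms.

(2) Modulo its torsion, $V$ contains a copy of $\Z^a\oplus\Z[\zeta]^b$ of
finite index. The pair $(h^0,h^1)$ equals $(1,0)$ for $\Z$ and $(0,1)$ for
$\Z[\zeta]$.
\end{proof}

\section{Actions on $3$-manifolds}\label{s_manifolds}

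Let $M$ be as in Problem T. Near a fixed point $\tau$ is a non-trivial
rotation of $\R^3$, so the fixed set $M^G$ consists of $s$ circles. There is
nothing to prove about $M$ when $s=0$, and we assume that $s>0$.

\begin{proposition}\label{seqT}
There is an exact sequence
$$\hH^1(H_2(M))\to \F_p^{\,s-1}\to \hH^0(H_1(M))\to \hH^0(H_2(M)).$$
\end{proposition}

\begin{proof}
A smooth action of a finite group is simplicial for some triangulation
\cite{Illman}. After a barycentric subdivision, every simplex either lies in
$M^G$ or has a free orbit. Choose a fixed vertex $v$ and let $W$ be the
subcomplex of simplices not containing $v$. Its fixed set $F=W^G$ consists of
$s-1$ circles and one arc. The complex $W$ is a deformation retract of
$M\setminus v$. The groups $H_k(M,M\setminus v)$ vanish for $k\ne 3$, and
$H_3(M)\to H_3(M,M\setminus v)$ is an isomorphism. Hence $H_3(W)=0$, and the
inclusion identifies $H_k(W)$ with $H_k(M)$ for $k\leq 2$.

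Let $C_k$ be the simplicial chain groups of $W$ and let $Z_1\subset C_1$ be
the group of cycles. We will apply Lemma \ref{main} to
$$0\to H_2(M)\to A\stackrel{\partial}{\to} Z_1\to H_1(M)\to 0,
\qquad A=C_2/\partial C_3.$$
The $\Z[G]$-modules $C_2$ and $C_3$ are free because $F$ is one-dimensional,
and $C_3$ injects into $C_2$ because $H_3(W)=0$. Therefore
$\hH^0(A)=\hH^1(A)=0$. In particular $A^G=NA$, so $J=NZ_1$ and
$Z_1^G/J=\hH^0(Z_1)$.

To compute this space, let $\tilde C_0$ be the group of $0$-chains with
coefficient sum zero. It is a permutation module, with basis the differences
$w-w_0$, where $w_0$ is a vertex of $F$ and $w$ runs over the other vertices
of $W$. The module $C_1$ is a permutation module as well. Since $W$ is
connected, $0\to Z_1\to C_1\to\tilde C_0\to 0$ is exact, and hence so is
\begin{equation}\label{cycles}
0\to\hH^0(Z_1)\to\hH^0(C_1)\to\hH^0(\tilde C_0)\to\hH^1(Z_1)\to 0.
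\end{equation}
In terms of the fixed basis elements, the middle arrow is the boundary map
$C_1(F,\F_p)\to\tilde C_0(F,\F_p)$. Thus
$\hH^0(Z_1)=H_1(F,\F_p)=\F_p^{\,s-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{upperT} and \ref{lower}(1)]
Since $G$ preserves the orientation, Poincar\'e duality gives isomorphisms of
$G$-modules
$$H_2(M)\simeq H^1(M)\simeq\Hom(H_{free}(M),\Z).$$
By Lemma \ref{lattice}(1), $h^i(H_2(M))=h^i(H_{free}(M))$. Exactness at the
two middle terms in Proposition \ref{seqT} now yields
$$h^0(H_1(M))-h^0(H_{free}(M))\ \leq\ s-1\ \leq\
h^0(H_1(M))+h^1(H_{free}(M)).$$
The right inequality is Theorem \ref{upperT}. Under the assumption of Theorem
\ref{lower}(1), the left-hand side equals $h^0(H_{tor}(M))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}(1)]
The transfer identifies $H_1(M,\Q)^G$ with $H_1(M/G,\Q)$
\cite[Ch.~III, \S2]{Bredon}, which is zero by assumption. So every invariant
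class in $H_1(M)$ is a torsion class, and $\hH^0(H_{tor}(M))$ maps onto
$\hH^0(H_1(M))$. Now apply Theorem \ref{upperT}.
\end{proof}

\begin{remark}
The same argument gives an exact formula for $s$, of the form obtained in
\cite[Theorem 3.5]{Sikora}. By (\ref{cycles}), the space
$\hH^1(Z_1)=\tilde H_0(F,\F_p)$ also has dimension $s-1$. The connecting maps
of $0\to\partial A\to Z_1\to H_1(M)\to 0$ are maps
$$\psi^n:\hH^n(H_1(M))\to\hH^{n+1}(\partial A)\simeq\hH^n(H_2(M)),$$
and exactness at $\hH^n(Z_1)$ gives
$s=1+\dim\Ker\psi^n+\dim\Coker\psi^{n-1}$ for every $n$.
\end{remark}

\section{Actions on number fields}\label{s_fields}

Let $\LL/\K$ be as in Problem N. Denote the groups of fractional ideals by
$I_\K\subset I_\LL$, and the group of principal ideals of $\K$ by $P_\K$.
Hilbert's Theorem 90 states that $\hH^1(\LL^*)=0$. So Lemma \ref{main},
written multiplicatively, applies to
$$1\to E\to\LL^*\stackrel{\partial}{\to}I_\LL\to Cl(\LL)\to 1,\qquad
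E=\OO_\LL^*,\quad \partial x=(x).$$
It gives the exact sequence of $\F_p$-spaces
\begin{equation}\label{seqN}
0\to (J\cap\partial\LL^*)/P_\K\to\hH^1(E)\to I_\LL^G/J\to\hH^0(Cl(\LL))\to
\hH^0(E),
\end{equation}
where $J=N(I_\LL)\cdot P_\K$. Norms of ideals come from $\K$, so
$P_\K\subset J\subset I_\K\subset I_\LL^G$.

The group $I_\LL^G$ is free abelian, with one generator for each prime ideal
$\mathfrak p$ of $\K$, namely the product of the primes above $\mathfrak p$.
This generator is $\mathfrak p$ itself if $\mathfrak p$ is unramified, and
its $p$-th power is $\mathfrak p$ otherwise. Hence
\begin{equation}\label{ramified}
I_\LL^G/I_\K\simeq\F_p^{\,s_0}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{upper}(2)]
By (\ref{ramified}) and (\ref{seqN}),
$$s_0\leq\dim I_\LL^G/J\leq h^0(Cl(\LL))+h^1(E).$$
Moreover $h^1(E)\leq h^1(\mu)+h^1(E/\mu)$, and $h^1(\mu)\leq 1$ because $\mu$
is cyclic.
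\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}(2)]
The $\F_p$-spaces $(J\cap\partial\LL^*)/P_\K$ and $I_\K/J$ are subquotients
of $Cl(\K)=I_\K/P_\K$, whose order is prime to $p$. So both vanish, and
(\ref{seqN}) becomes
\begin{equation}\label{seqN2}
0\to\hH^1(E)\to\F_p^{\,s_0}\to\hH^0(Cl(\LL))\to\hH^0(E).
\end{equation}
Let $\K$ have $r$ infinite primes. Each unramified one splits into $p$
primes, so $\LL$ has $r+(p-1)(r-s_\infty)$ infinite primes. By Dirichlet's
unit theorem, $E^G=\OO_\K^*$ has rank $r-1$ and $E$ has rank
$r-1+(p-1)(r-s_\infty)$. Thus Lemma \ref{lattice}(2) applies to $E$ with
$a=r-1$ and $b=r-s_\infty$, and
\begin{equation}\label{units}
h^0(E)-h^1(E)=s_\infty-1.
\end{equation}
By (\ref{seqN2}) and (\ref{units}),
$h^0(Cl(\LL))\leq s_0-h^1(E)+h^0(E)=s-1$.
\end{proof}

\section{Examples}\label{s_examples}

We conclude with two cases in which the exact sequence determines the group
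of invariant classes. They recover \cite[Theorem 1.5]{Sikora}, a
generalization of a formula of Gauss, and \cite[Corollary 1.6]{Sikora}, a
result of Reznikov.

\begin{example}
Let $\K=\Q$ and let $p$ be odd. Then $s_\infty=0$ and $E^G=\{\pm1\}$, so
$h^0(E)=0$, and $h^1(E)=1$ by (\ref{units}). Since $Cl(\Q)$ is trivial, $N$
annihilates $Cl(\LL)$. Therefore (\ref{seqN2}) reads
$$0\to\F_p\to\F_p^{\,s}\to Cl(\LL)^G\to 0,$$
and $H_{tor}(\LL)^G\simeq(\Z/p)^{s-1}$.
\end{example}

\begin{example}
Let $M$ be a rational homology sphere with $s>0$ and $H_{tor}(M/G)=0$. On the
finite group $H_1(M)$, the map $N$ is the projection to $H_{tor}(M/G)$
followed by the transfer, so it is zero. Since $H_2(M)=0$, Proposition
\ref{seqT} gives $H_{tor}(M)^G\simeq(\Z/p)^{s-1}$. Its proof also shows that
any $s-1$ of the fixed circles form a basis of this group, since we may
puncture the remaining one.
\end{example}

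\end{document}
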